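\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx}
\usepackage[margin=26mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inndiag}{Inndiag}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSU}{PSU}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OC}{\mathbf{OC}_2}
\newcommand{\Cent}[2]{\mathrm{C}_{#1}(#2)}
\newcommand{\Norm}[2]{\mathrm{N}_{#1}(#2)}

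\title{A Short Solution of Brauer's Problem 33}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20D20, 20D05, 20E45}
\keywords{Involution, Sylow $2$-subgroup, Suzuki $2$-group, Brauer's Problem 33}

\begin{document}

\begin{abstract}
Li and Zeng recently classified the Sylow $2$-subgroups of the finite groups
in which all involutions are conjugate. We give a short proof of their
theorem. It needs neither the solution of Gross' conjecture nor Alperin's
theorem on groups of $2$-rank three, and it avoids classifying the almost
simple groups with one class of involutions. It still depends on the
classification of finite simple groups, through theorems of Hering and Yamaki.
\end{abstract}
\maketitle

\section{Introduction}

Problem~33 in Brauer's list of 1963 \cite{Brauer} asks which $2$-groups can be
Sylow subgroups of a finite group in which all involutions are conjugate.

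The solvable case was understood first. Higman \cite{Higman} analysed the
$2$-groups whose involutions are permuted transitively by a cyclic group of
automorphisms, and Shaw \cite{Shaw} showed that solvable groups of
automorphisms give no new examples. Thompson proved that a solvable group of
$2$-rank at least two with one class of involutions has $2$-length one; see
\cite[Theorem~IX.8.6]{HB}. Gross \cite{Gross} conjectured that solvability can
be dropped from Shaw's theorem. This was proved by Li and Zhu \cite{LiZhu},
building on the work of Gross, Bryukhanova \cite{Bryukhanova} and Wilkens
\cite{Wilkens}.

Using that result, Li and Zeng \cite{LiZeng} answered Brauer's question as
follows.

\begin{mainthm}[Li--Zeng]\label{thm:main}
Up to isomorphism, the Sylow $2$-subgroups of the finite groups with exactly
one conjugacy class of involutions are precisely
\begin{enumerate}[label=\textup{(\roman*)}]
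\item the nontrivial homocyclic $2$-groups;
\item the generalized quaternion groups;
\item the Suzuki $2$-groups;
\item the Sylow $2$-subgroups of the simple groups in Table~\ref{tab:simple}.
\end{enumerate}
\end{mainthm}

Guo and Zhu \cite{GuoZhu} have since treated groups whose involutions are
conjugate under automorphisms; they use both \cite{LiZhu} and the almost simple
classification of \cite{LiZeng}. Our aim is a shorter proof of
Theorem~\ref{thm:main} that rests on less.

We keep the outline of \cite{LiZeng}. Modulo the odd core, either the group is
almost simple, or its involutions generate an elementary abelian group $E$. In
the second case a normalizer argument and Hering's theorem show that the group
induced on $E$ has odd order or is $\GL_3(2)$. There are three main
simplifications.

First, we exclude $\GL_3(2)$ directly, where \cite{LiZeng} quotes Alperin's
theorem \cite{Alperin}. One commutator map shows that the relevant normal
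$2$-subgroup is abelian, and the Cayley--Hamilton theorem then produces an
involution outside it. Second, once the induced group has odd order, the Sylow
normalizer is a \emph{solvable} group that is transitive on the involutions.
Shaw's theorem, which is itself an ingredient of \cite{LiZhu}, therefore
suffices, and \cite{Gross,Bryukhanova,Wilkens,LiZhu} are not needed. Third, in
the almost simple case we only look for a complement to the socle in a
subgroup of odd index of its automorphism group. This replaces the splitting
criterion of \cite{LMM}, and no extension of $\PSL_2(q)$ has to be constructed
or identified. We also shorten the inspection of Hering's list, which no
longer involves the Cayley algebra.

Section~2 contains the elementary reductions. Sections~3 and~4 treat the
abelian-socle case and the almost simple case, and Section~5 deduces
Theorem~\ref{thm:main}.

\section*{AI declaration}
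This note was written by Claude, an AI model. No machine computation was made.
The theorems of Shaw and Yamaki are quoted as they are reported in
\cite{LiZhu} and in \cite{LiZeng,GuoZhu}, respectively.

\section{Preliminaries}

\subsection{Notation}

Groups are finite, and $G^\#=G\setminus\{1\}$. As in \cite{LiZeng}, $G\in\OC$
means that $G$ has exactly one conjugacy class of involutions. A \emph{Suzuki
$2$-group} is a non-abelian $2$-group with more than one involution which has
an automorphism permuting the involutions in a single cycle. The number of
involutions is odd, so this automorphism may be replaced by its $2'$-part and
taken to have odd order.

Suppose that $G\in\OC$ has commuting involutions. Together with $1$ they form
an elementary abelian normal subgroup $E$, and $H=G/\Cent GE\le\GL(E)$ is
transitive on $E^\#$. We then say that $G$ is \emph{of type $(E,H)$}. We call
$G$ \emph{reduced} if, in addition, $\Cent GE$ is a $2$-group.

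We use the Schur--Zassenhaus theorem, coprime action and the odd order theorem
freely.

\subsection{Auxiliary results}

The lemmas of this subsection are known, and we include their short proofs.
For Lemmas~\ref{lem:socle} and~\ref{lem:normalizer} compare
\cite[Section~2]{LiZeng}. The arguments for Lemmas~\ref{lem:reduced}
and~\ref{lem:normalizer} were used earlier by Gao and Garonzi
\cite[Section~2]{GG} for $H=\GL_n(2)$ with $n>3$ prime.

\begin{lemma}\label{lem:socle}
Let $G\in\OC$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $O\unlhd G$ has odd order, then every involution of $G/O$ is the
image of an involution of $G$. In particular, $G/O\in\OC$.
\item If $\mathrm O_{2'}(G)=1$, then $G$ has commuting involutions or is
almost simple.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The preimage of a subgroup of order $2$ contains an involution, which
cannot lie in $O$.

(ii) Every nontrivial normal subgroup has even order, and so contains all the
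involutions. Let $N$ be a minimal normal subgroup. If $N$ is abelian, we are
done. Otherwise $\Cent GN$ meets $N$ trivially and is therefore trivial. The
group $G$ permutes the simple factors of $N$, so every involution lies in one
of them. Hence there is only one factor.
\end{proof}

\begin{lemma}\label{lem:reduced}
If there is a group of type $(E,H)$ with $|H|$ even, then there is a reduced
one.
\end{lemma}

\begin{proof}
Let $G$ be of type $(E,H)$, put $C=\Cent GE$, and choose $K\le G$ minimal with
$KC=G$. Then $K$ has even order and induces $H$ on $E$, so $E\le K$ and $K$ is
of type $(E,H)$. By minimality, $K\cap C$ lies in every maximal subgroup of
$K$, and so is nilpotent. Let $O$ be its Hall $2'$-subgroup. By
Lemma~\ref{lem:socle}(i), $K/O$ is of type $(E,H)$, and it is reduced.
\end{proof}

\begin{lemma}\label{lem:normalizer}
Let $G$ be reduced of type $(E,H)$. If $X\le H$ has odd order and
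$\Cent EX=1$, then $|\Norm HX|$ is odd.
\end{lemma}

\begin{proof}
Put $S=\Cent GE$ and write the preimage of $X$ as $S\rtimes Y$. By the
Frattini argument, $\Norm GY$ maps onto $\Norm HX$. An involution
$e\in\Norm GY$ would lie in $E$ and satisfy $[e,Y]\le E\cap Y=1$, contrary to
$\Cent EX=1$.
\end{proof}

\begin{lemma}\label{lem:homocyclic}
Let $G$ act on an abelian $2$-group $A\neq1$, transitively on its involutions.
Then $A$ is homocyclic, and $A/\Phi(A)\cong\Omega_1(A)$ as $G$-modules.
\end{lemma}

\begin{proof}
Let $2^k$ be the exponent of $A$. The image of $a\mapsto a^{2^{k-1}}$ is a
nontrivial $G$-invariant subgroup of $\Omega_1(A)$, hence all of it. So every
cyclic direct factor of $A$ has order $2^k$, and the kernel is $\Phi(A)$.
\end{proof}

\section{The abelian-socle case}

We show that $|H|$ is odd for every group of type $(E,H)$. Two published
results are used in this section.

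\begin{theorem}[{Hering \cite{Hering}; see \cite[Appendix~1]{Liebeck}}]
\label{thm:hering}
Let $V=\F_2^n$, and let $H\le\GL(V)$ be transitive on $V\setminus\{0\}$. Then
$H$ is as in one of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $H\le\Gamma\mathrm L_1(2^n)$;
\item for some power $q$ of $2$, the group $H$ contains $\Sp_{2m}(q)$ with
$m\ge1$, or $\SL_m(q)$ with $m\ge3$, or $G_2(q)'$, and $V$ is the natural
module, of dimension $2m$, $m$ or $6$ over $\F_q$;
\item $n=4$ and $H\cong\mathsf A_6$ or $\mathsf A_7$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Shaw \cite{Shaw}]\label{thm:shaw}
Let $P$ be a non-abelian $2$-group with more than one involution. If a
solvable subgroup of $\Aut(P)$ is transitive on the involutions of $P$, then
$P$ is a Suzuki $2$-group.
\end{theorem}

The next lemma is \cite[Lemma~3.2]{LiZeng}, with a shorter proof.

\begin{lemma}\label{lem:linear}
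In Theorem~\ref{thm:hering}, suppose that $|H|$ is even and
$(n,H)\ne(3,\GL_3(2))$. Then $H$ has a subgroup $X$ of odd order with
$\Cent VX=0$ and $|\Norm HX|$ even.
\end{lemma}

\begin{proof}
\emph{The semilinear case.} Take $X=H\cap\GL_1(2^n)\unlhd H$. It is nontrivial
because $|H|\ge2^n-1>n$, and it acts by scalars.

\emph{The classical cases.} An element $\rho$ of order $3$ in
$\SL_2(2)\cong\mathsf S_3$ fixes no nonzero vector of $\F_q^2$. For
$\Sp_{2m}(q)$, let $\SL_2(2)$ act diagonally on $m$ orthogonal hyperbolic
planes, and take $X=\langle\rho\rangle$.

For $\SL_m(q)$, write $V=\F_q^2\oplus W$, with $\SL_2(2)$ acting trivially on
$W$. Here $|W|>2$, so a Singer cycle $w\in\GL(W)$ fixes no nonzero vector of
$W$. Choose $\mu\in\F_q$ with $\mu^2\det w=1$. Then $y=\mu I_2\oplus w$ lies
in $\SL_m(q)$, has odd order and centralizes $\SL_2(2)$. Take
$X=\langle\rho,y\rangle$.

\emph{The remaining cases.} In $\mathsf A_6$ or $\mathsf A_7$, let $X$ be
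generated by a $5$-cycle. It is inverted by a double transposition. As
$5\nmid|\GL_3(2)|$, we have $[V,X]=V$, that is, $\Cent VX=0$.

The group $G_2(q)'$ contains $G_2(2)'\cong\PSU_3(3)$, and $V=\F_q\otimes V_0$
for a faithful $6$-dimensional $\F_2$-module $V_0$ of this subgroup. Let
$X\in\Syl_3(\PSU_3(3))$. It has order $27$ and is normal in a Borel subgroup
of order $216$. As $27\nmid|\GL_5(2)|$, we have $\Cent{V_0}X=0$, and so
$\Cent VX=0$.
\end{proof}

It remains to exclude $\GL_3(2)$. The statement below is a consequence of
Alperin's results \cite{Alperin}, which we do not use. Comparing the layers of
a $2$-group by means of squares and commutators is Higman's method
\cite{Higman}, and squaring is used to distinguish a module from its dual in
\cite[Section~3]{LiZhu}.

We need two standard facts about $\GL_3(2)$ and its natural module $E$. The
irreducible modules over $\F_2$ are $\F_2$, $E$, $E^*$ and the Steinberg
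module $\mathrm{St}$ of dimension $8$; and $\End(E)\cong\F_2\oplus\mathrm{St}$.

\begin{lemma}\label{lem:three}
There is no reduced group of type $(E,H)=(\F_2^3,\GL_3(2))$.
\end{lemma}

\begin{proof}
Let $G$ be such a group, and put $S=\Cent GE$. An element of order $7$ in $G$
centralizes no involution. It therefore acts fixed-point-freely on $S$, and so
on every chief factor of $G$ inside $S$. Such a factor has order $1$ modulo
$7$. Since $2,2^8\not\equiv1\pmod 7$,
\begin{equation}\label{eq:factors}
\text{every chief factor of $G$ inside $S$ is isomorphic to $E$ or $E^*$.}
\end{equation}

\emph{Step 1: $S$ is abelian.} Put $Z=\mathrm Z(S)\ge E$, so that
$Z/\Phi(Z)\cong E$ by Lemma~\ref{lem:homocyclic}. Suppose that $Z<S$, and take
a chief factor $B/Z\le\mathrm Z(S/Z)$ of $G$. If $b\in B\setminus Z$, then
$b^2\in Z\setminus\Phi(Z)$, since $b^2=z^2$ with $z\in Z$ would make $bz^{-1}$
an involution outside $E$. Thus $bZ\mapsto b^2\Phi(Z)$ gives an
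$H$-equivariant map $(B/Z)^\#\to E^\#$. The stabilizer of a nonzero vector of
$E^*$ has no fixed point on $E^\#$, so $B/Z\cong E$ by \eqref{eq:factors}.

For $b\in B$ and $s\in S$, the commutator $[b,s]$ lies in $Z$. It is therefore
multiplicative in each variable, and $[b,s]^2=[b^2,s]=1$. We obtain a
$G$-equivariant homomorphism
\[
S\longrightarrow\Hom(B/Z,E)\cong\F_2\oplus\mathrm{St},
\qquad s\longmapsto\bigl(bZ\mapsto[b,s]\bigr).
\]
By \eqref{eq:factors} it is trivial. This says that $B\le Z$, a contradiction.

\emph{Step 2: there is an involution outside $S$.} By Step~1 and
Lemma~\ref{lem:homocyclic}, $S\cong(\Z/2^k\Z)^3$ for some $k$, and $H$ acts on
$S$ by matrices that reduce modulo $2$ to its action on $E$. These matrices
have determinant $1$, as $H$ is perfect. Let $g\in H$ have order $4$. It is
inverted in a dihedral Sylow $2$-subgroup of $H$, so $g$ and $g^{-1}$ have the
same trace $\tau$ on $S$. The Cayley--Hamilton theorem gives
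$g^3-\tau g^2+\tau g-1=0$, that is,
\[
(g^2+1)(g-1)=(\tau-1)\,g\,(g-1).
\]
Multiplying by $g+1$ and using $g^4=1$, we get $(\tau-1)(g^2-1)=0$. The
matrices $g^2\pm1$ are nonzero modulo $2$. Hence $\tau=1$, so the image of
$g^2+1$ lies in $\Cent Sg$; and this image contains an element of order $2^k$.
On the other hand, $g$ is a single Jordan block on $E$, so $\Cent Sg$ has only
one involution and is cyclic. Thus $\Cent Sg$ equals the image of $g^2+1$.

Let $x\in G$ be a preimage of $g$. Then $x^{-4}\in\Cent Sg$, so
$x^{-4}=s^{x^2}s$ for some $s\in S$, and
\[
(x^2s)^2=x^4s^{x^2}s=1.
\]
Since $x^2s\notin S$, this is an involution outside $E$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:abelian}
If $G\in\OC$ has commuting involutions and $P\in\Syl_2(G)$, then $P$ is
homocyclic, generalized quaternion, or a Suzuki $2$-group.
\end{theorem}

\begin{proof}
Let $G$ be of type $(E,H)$. If $|H|$ were even, Lemma~\ref{lem:reduced} would
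give a reduced group of this type. Lemmas~\ref{lem:normalizer}
and~\ref{lem:linear} would then force $(E,H)=(\F_2^3,\GL_3(2))$, contrary to
Lemma~\ref{lem:three}. So $|H|$ is odd and $P\le\Cent GE$.

The Frattini argument now gives $G=\Cent GE\Norm GP$. Hence $\Norm GP$ is
transitive on the involutions of $P$, and it is solvable because $\Norm GP/P$
has odd order. If $P$ is abelian, apply Lemma~\ref{lem:homocyclic}. If $P$ is
non-abelian with a unique involution, it is generalized quaternion. Otherwise
apply Theorem~\ref{thm:shaw}.
\end{proof}

\section{The almost simple case}

As in \cite{LiZeng}, the possible socles are supplied by the following result.

\begin{theorem}[{Yamaki \cite[Lemmas~1 and~2]{Yamaki}; see also
\cite[Proposition~3.1, Lemma~3.4]{CJ}}]\label{thm:yamaki}
For a non-abelian simple group $T$, the following are equivalent: $\Aut(T)$ is
transitive on the involutions of $T$; $T\in\OC$; $T$ is listed in
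Table~\ref{tab:simple}.
\end{theorem}

\begin{table}[ht]
\centering
\caption{The non-abelian simple groups in $\OC$}\label{tab:simple}
\renewcommand{\arraystretch}{1.15}
\begin{tabularx}{\textwidth}{@{}lX@{}}
\toprule
Classical & $\PSL_2(q)$ ($q\ge4$),\ $\PSL_3(q)$ ($q\ge2$),\
$\PSU_3(q)$ ($q\ge3$),\newline
$\PSL_4(q)$ ($q\equiv5\bmod8$),\ $\PSU_4(q)$ ($q\equiv3\bmod8$)\\
Exceptional & ${}^2B_2(2^{2a+1})$ and ${}^2G_2(3^{2a+1})$ ($a\ge1$),\
$G_2(q)$ and ${}^3D_4(q)$ ($q$ odd)\\
Alternating & $\mathsf A_5$, $\mathsf A_6$, $\mathsf A_7$\\
Sporadic & $M_{11}$, $M_{22}$, $M_{23}$, $J_1$, $J_3$, $McL$, $O'N$, $Ly$,
$Th$\\
\bottomrule
\end{tabularx}
\end{table}

\begin{lemma}\label{lem:split}
Let $T$ be a group in Table~\ref{tab:simple} which is not isomorphic to
$\PSL_2(q)$ with $q\equiv\pm1\pmod8$. Then there is $D\le\Aut(T)$ such that
$T\cap D=1$ and $|\Aut(T):TD|$ is odd.
\end{lemma}

\begin{proof}
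For $\mathsf A_7$ and the sporadic groups, either $\Aut(T)=T$ or
$\Aut(T)=T\rtimes\mathsf C_2$; see \cite{Atlas}. Since
$\mathsf A_5\cong\PSL_2(5)$ and $\mathsf A_6\cong\PSL_2(9)$, we may assume
that $T$ is of Lie type. By \cite[Theorem~2.5.12]{GLS}, the field and graph
automorphisms give a complement in $\Aut(T)$ to the group $\Inndiag(T)$ of
inner-diagonal automorphisms. If $|\Inndiag(T):T|$ is odd, take this
complement for $D$.

The groups that remain are $\PSL_2(q)$, $\PSL_4(q)$ and $\PSU_4(q)$, in each
case with $q\equiv\pm3\pmod8$. Thus $q=p^f$ with $p$ prime and $f$ odd. For
$\PSL_2(q)$ we have $|\Out(T)|=2f$. Let $D\le\PGL_2(q)$ be generated by the
image of $\left(\begin{smallmatrix}0&-1\\ \nu&0\end{smallmatrix}\right)$,
where $\nu$ is a nonsquare; this is an involution outside $T$.

In dimension $4$ we have $|\Out(T)|=8f$. Let $U\le\F_{q^2}^\times$ have order
$q-1$ in the linear case and $q+1$ in the unitary case, where we use an
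orthonormal basis. Then $|U|\equiv4\pmod8$. Take $i\in U$ of order $4$, and
let $\delta$ be conjugation by $\mathrm{diag}(i,1,1,1)$. The inverse-transpose
map $\gamma$ inverts $\delta$, so $D=\langle\delta,\gamma\rangle$ is dihedral
of order $8$. Its central involution $\delta^2$ is induced by a matrix of
determinant $-1$, which is not a fourth power in $U$. Hence $\delta^2\notin T$,
and so $T\cap D=1$.
\end{proof}

For the excluded groups we count involutions, as in the proof of
\cite[Theorem~4.6]{LiZeng}. By the Alperin--Feit--Thompson theorem
\cite[Theorem~4.9]{Isaacs} and Taussky's theorem \cite[Satz~III.11.9]{Huppert},
a $2$-group in which the number of involutions is $1$ modulo $4$ is cyclic,
generalized quaternion, dihedral or semidihedral.

\begin{theorem}\label{thm:almost}
If $G\in\OC$ is almost simple and $P\in\Syl_2(G)$, then $P$ is isomorphic to a
Sylow $2$-subgroup of a group in Table~\ref{tab:simple}.
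\end{theorem}

\begin{proof}
The socle $T$ contains every involution of $G$, and it is listed in
Table~\ref{tab:simple} by Theorem~\ref{thm:yamaki}. So we may assume that
$P\not\le T$.

Suppose that there is a subgroup $D$ as in Lemma~\ref{lem:split}. After
conjugating $D$ in $\Aut(T)$, we have $P\le TD$. Then $TP\cap D\cong TP/T$ is
a nontrivial $2$-group, and so $G$ has an involution outside $T$, which is
impossible.

Hence $T\cong\PSL_2(q)$ with $q\equiv\pm1\pmod8$, and $Q=P\cap T$ is dihedral
of order at least $8$. The involutions of $P$ are those of $Q$, and their
number is $|Q|/2+1\equiv1\pmod4$. They generate the proper noncyclic subgroup
$Q$, so $P$ is not cyclic, generalized quaternion or dihedral. Thus $P$ is
semidihedral, of order $2^{j+4}$ say, with $j\ge0$. For a prime power
$r\equiv1\pmod4$, the Sylow $2$-subgroups of $\PSU_3(r)$ are semidihedral, of
order four times the $2$-part of $r-1$; see \cite{ABG,CF}. Take $r=5^{2^j}$.
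\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G\in\OC$ and $P\in\Syl_2(G)$. Factoring out $\mathrm O_{2'}(G)$ does not
change the isomorphism type of $P$. By Lemma~\ref{lem:socle} we may therefore
assume that $G$ has commuting involutions or is almost simple.
Theorems~\ref{thm:abelian} and~\ref{thm:almost} then place $P$ in one of the
families (i)--(iv).

Conversely, a generalized quaternion group lies in $\OC$, and so does each
group in Table~\ref{tab:simple}, by Theorem~\ref{thm:yamaki}. A group $P$ in
(i) or (iii) has an automorphism $\alpha$ of odd order that permutes its
involutions in a single cycle. For a Suzuki $2$-group this holds by
definition. For $P=(\Z/2^k\Z)^n$, lift a Singer cycle of $\GL_n(2)$ to
$\GL_n(\Z/2^k\Z)$ and take the $2'$-part of the lift. In both cases $P$ is the
normal Sylow $2$-subgroup of $P\rtimes\langle\alpha\rangle$, and this group
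lies in $\OC$.
\end{proof}

\end{document}
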